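\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\def\sv#1{\|#1\|}
\def\isv#1{\|#1\|_\Z}
\def\stisv#1{\|#1\|_\Z^\infty}
\def\ucov#1{\widetilde{#1}}

\title[Integral approximation for graph manifolds via subdivision]
      {Integral approximation for graph manifolds\\ via subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fauser, Friedl, and L\"oh proved that the integral simplicial volume
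  of a closed graph manifold grows sublinearly along residual towers of
  finite coverings. We give a short elementary proof: a barycentric
  subdivision operator, built from chain contractions of square zero,
  annihilates most simplices of a lifted fundamental cycle. The proof
  applies to all Farber sequences. We also show that the conclusion can
  fail for chains of non-normal subgroups that merely have trivial
  intersection.
\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume~$\sv M$ of an oriented closed connected manifold is
multiplicative under finite coverings, while the integral simplicial
volume~$\isv M$ is only submultiplicative. Dividing by the number of
sheets and taking the infimum over all finite coverings leads to the
stable integral simplicial volume~$\stisv M$
(Section~\ref{sec:simvol}). The integral approximation problem asks when
this process recovers~$\sv M$.

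Fauser, Friedl, and L\"oh~\cite{ffl} solved this problem for graph
manifolds of arbitrary dimension. The purpose of this article is to give
a simpler proof of their theorem. A sequence~$(\Gamma_j)_{j\in\N}$ of
finite index subgroups of a group~$\Gamma$ is a \emph{Farber
sequence}~\cite{farber} if for each~$g \in \Gamma\setminus\{1\}$ the
proportion of cosets in~$\Gamma_j\backslash\Gamma$ that are fixed by~$g$
tends to~$0$.

\begin{thm}\label{thm:main}
  If an oriented closed connected graph manifold~$M$
  (Definition~\ref{def:graphmfd}) has residually finite fundamental
  group~$\Gamma$, then
  \[ \sv M = \stisv M = 0.
  \]
  Moreover, if $(\Gamma_j)_{j\in\N}$ is a descending chain of finite
  index normal subgroups of~$\Gamma$ with trivial intersection, or any
  other Farber sequence, then the associated coverings~$M_j$ of~$M$
  satisfy
  \[ \lim_{j\to\infty} \frac{\isv{M_j}}{[\Gamma:\Gamma_j]} = 0.
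  \]
\end{thm}

\begin{rem}[the hypothesis on the subgroups]\label{rem:hyp}
  In the arXiv version of~\cite[Theorem~1.2]{ffl}, the second assertion
  is worded for all descending chains of finite index subgroups with
  trivial intersection, without mention of normality. Read literally,
  this is false: Proposition~\ref{prop:counter} gives a counterexample in
  dimension~$3$. The proof in~\cite{ffl} uses that $\Gamma$ acts
  essentially freely on the boundary of the coset tree, and for a
  descending chain this is exactly the Farber condition. Hence,
  Theorem~\ref{thm:main} contains all cases to which that proof applies.
  In addition, our subgroups need not be nested.
\end{rem}

The equality~$\sv M = 0$ goes back to Gromov~\cite{vbc},
Yano~\cite{yano}, and Soma~\cite{soma}. The original proof of
Theorem~\ref{thm:main} passes through a vanishing theorem for simplicial
volume parametrised by probability measure preserving actions. It
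combines Fauser's hollowing argument for circle actions~\cite{fauser}, the
parametrised uniform boundary condition for tori~\cite{fauserloeh},
duality with local coefficients, and an induction over the graph; a
comparison theorem~\cite{loehpagliantini,flps} then leads back to finite
coverings. Parametrised methods have also been applied to circle
foliations~\cite{campagnolocorro} and to non-elliptic prime
$3$-manifolds~\cite{flmq}.

Closest to the present article is the work of L\"oh, Moraschini, and
Sauer~\cite{lms} on smooth aspherical $n$-manifolds with an amenable open
cover of multiplicity at most~$n$. It relies on the Ornstein--Weiss
Rokhlin lemma and on the same comparison theorem. It does not cover all
graph manifolds, because these need not be aspherical: $X \times S^1$ is a
graph manifold for every oriented closed connected smooth manifold~$X$.

\subsection*{Applications}

Integral simplicial volume bounds homology. For example, every oriented
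closed connected manifold~$N$ satisfies
\begin{equation}\label{eq:betti}
  \rk_R H_k(N;R) \leq \isv N
\end{equation}
for all~$k \in \N$ and all principal ideal
domains~$R$~\cite[Lemma~4.1]{flps}. Thus, the Betti numbers of a closed
graph manifold grow sublinearly along every Farber sequence. For the
corresponding consequences on torsion growth and the rank gradient, we
refer to~\cite[Corollary~1.4]{ffl}.

\subsection*{Strategy of proof}

The only feature of graph manifolds that we use is an open cover by
$\pi_1$-injective homotopy tori that is closed under non-empty
intersections and in which at most $n$~members are nested
(Definition~\ref{def:toral}). We prove:

\begin{thm}\label{thm:cover}
  Let $M$ be an oriented closed connected $n$-manifold that has a toral
  cover of height at most~$n$. Then the coverings~$M_j$ associated with
  any Farber sequence~$(\Gamma_j)_{j\in\N}$ in~$\Gamma := \pi_1(M)$
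  satisfy~$\isv{M_j}/[\Gamma:\Gamma_j] \to 0$.
\end{thm}

The barycentric subdivision of an $n$-simplex is a signed sum of
$(n+1)$-fold iterated cones. We replace the cone operators by chain
contractions of square zero of the lifted members of the cover. In each
summand, two consecutive contractions belong to the same lift. If they are
equal, the summand is zero. A random ordering of the sheets of a finite
covering lets us choose the contractions so that this happens most of the
time.

The proof needs only singular chains, boxes in~$\Z^k$, and one average
over a finite set. In particular, parametrised simplicial volume, the
Rokhlin lemma, and the uniform boundary condition do not occur, and there
is no glueing of cycles.

Several ideas are borrowed. The plan of combining the pigeonhole principle
with amenability is that of~\cite{lms}; it originates in Gromov's
vanishing theorem~\cite{vbc} and the amenable reduction
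lemma~\cite{alpertkatz}. The recursion in Proposition~\ref{prop:subdiv} is
the usual one for acyclic carriers and barycentric subdivision. Making a
contraction square to zero is a standard device in homological
perturbation theory~\cite{lambestasheff}, and selecting minima for a
random order is Broder's min-wise hashing~\cite{broder}.

\subsection*{Organisation of this article}

Toral covers of graph manifolds are constructed in
Section~\ref{sec:graphmfds}, and the subdivision estimate is proved in
Section~\ref{sec:simvol}. Section~\ref{sec:proofs} completes the proofs of
both theorems. The counterexample announced in Remark~\ref{rem:hyp} is
given in Section~\ref{sec:counter}; it plays no role in these proofs.

\section{Graph manifolds}\label{sec:graphmfds}

We recall the class of manifolds considered in~\cite[Section~2]{ffl} and
extract the open cover that we need. Manifolds are topological unless
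stated otherwise.

\subsection{Tame $S^1$-structures and graph manifolds}

\begin{defi}[graph manifold]\label{def:graphmfd}
  A \emph{tame $S^1$-structure} on a compact $n$-manifold~$V$ consists of
  \begin{itemize}
  \item finitely many disjoint compact $n$-dimensional
    submanifolds~$N_i$ of the interior of~$V$, each $\pi_1$-injective
    in~$V$ and homotopy equivalent to a torus of dimension at most~$n-2$,
    and
  \item a smooth circle bundle with total
    space~$V \setminus \bigcup_i N_i^\circ$ over a compact smooth
    $(n-1)$-manifold, whose fibres are $\pi_1$-injective in~$V$.
  \end{itemize}
  A \emph{piece} is an oriented compact connected $n$-manifold with a tame
  $S^1$-structure whose boundary components are $\pi_1$-injective tori. A
  \emph{graph manifold} is obtained from finitely many pieces by glueing
  disjoint pairs of boundary components via orientation-reversing
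  homeomorphisms.
\end{defi}

\subsection{Toral covers}

\begin{defi}[toral cover]\label{def:toral}
  A finite open cover~$\U$ of a manifold~$M$ is \emph{toral} if each
  member is $\pi_1$-injective in~$M$ and homotopy equivalent to a torus,
  and if each non-empty intersection of two members is again a member. The
  \emph{height} of~$\U$ is the maximal number of members in a strictly
  increasing chain.
\end{defi}

\begin{prop}[covering graph manifolds]\label{prop:toral}
  Every closed connected graph manifold~$M$ of dimension~$n$ has a toral
  cover of height at most~$n$.
\end{prop}
\begin{proof}
  Let $\pi\colon E \to B$ be the disjoint union of the circle bundles of
  all pieces. We call the submanifolds~$N_i$ of the pieces and the glueing
  tori \emph{cores}. Vertex groups of a graph of groups embed into its
  fundamental group~\cite[Chapter~I.5]{serre}, so all cores and all fibres
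  are $\pi_1$-injective in~$M$. We recover~$M$ by attaching each component
  of~$\partial E = \pi^{-1}(\partial B)$ to a core. Using a collar
  of~$\partial E$, we can therefore write
  \[ M = E \;\cup\; \bigl(\partial E \times [0,1]\bigr) \;\cup\; \text{(the cores)},
  \]
  where $\partial E\times\{0\}$ is identified with~$\partial E$ and
  $\partial E \times \{1\}$ is attached to the cores.

  We triangulate~$B$. For each core~$N$, we add a cone with a new
  vertex~$v_N$ over those components of~$\partial B$ whose preimages are
  attached to~$N$. The result is a finite simplicial complex~$K$ of
  dimension~$n-1$. We extend~$\pi$ to a surjection~$q \colon M \to K$ by
  sending $N$ to~$v_N$ and by setting
  $q(x,t) := (1-t)\cdot\pi(x) + t\cdot v_N$ on the cylinders attached
  to~$N$. Away from the new vertices, $q$ is a circle bundle with
  $\pi_1$-injective fibres.

  For a simplex~$s$ of~$K$, let $\st(s)$ be its open star, i.e., the union
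  of the interiors of the simplices containing~$s$. The open
  sets~$U_s := q^{-1}(\st(s))$ cover~$M$. If $s = v_N$, then $U_s$
  deformation retracts onto~$N$. For every other~$s$, the contractible
  set~$\st(s)$ contains no new vertex, and so
  $U_s \cong \st(s) \times S^1$ deformation retracts onto a fibre.
  Moreover, $U_s \cap U_{s'}$ equals~$U_{s\cup s'}$ if $s \cup s'$ is a
  simplex, and it is empty otherwise. Thus, the cover is toral. Finally,
  $U_s \subset U_{s'}$ holds if and only if~$s' \subset s$, and so the
  height is~$\dim K + 1 = n$.
\end{proof}

\section{Simplicial volumes}\label{sec:simvol}

\subsection{Simplicial volume}

For a singular chain~$c$, let $|c|_1$ be the sum of the absolute values of
its coefficients. For an oriented closed connected manifold~$M$, the
\emph{simplicial volume}~$\sv M$ and the \emph{integral simplicial
volume}~$\isv M$ are the infima of~$|c|_1$ over the real and the integral
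fundamental cycles of~$M$, respectively. The \emph{stable integral
simplicial volume}~$\stisv M$ is the infimum of~$\isv N/d$ over all
connected coverings~$N \to M$ of finite degree~$d$. Pushing forward a
fundamental cycle of~$N$ and dividing by~$d$ shows that
$\sv M \leq \stisv M$.

\subsection{Square-zero contractions}

From now on, $C_*(W)$ denotes the augmented integral singular chain complex
of a space~$W$; thus, $C_{-1}(W) = \Z$.

\begin{lem}[square-zero contractions]\label{lem:contraction}
  For every contractible space~$W$ there is a
  homomorphism~$h \colon C_*(W) \to C_{*+1}(W)$ with
  \[ \partial h + h \partial = \id,
     \qquad
     h h = 0,
     \qquad
     |h c|_1 \leq (k+2) \cdot |c|_1
     \quad\text{for all~$c \in C_k(W)$}.
  \]
\end{lem}

We call such a map a \emph{square-zero contraction} of~$W$.

\begin{proof}
  Fix a homotopy from~$\id_W$ to the constant map at a point~$w$. Coning
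  along this homotopy defines a
  homomorphism~$\kappa\colon C_*(W) \to C_{*+1}(W)$ that sends
  $1 \in C_{-1}(W)$ to~$w$, sends singular simplices to singular
  simplices, and satisfies~$\partial\kappa + \kappa\partial = \id$. In
  particular, $\partial\kappa\partial = \partial$. We set
  $h := \kappa\partial\kappa$. Then
  $\partial h + h \partial = \partial\kappa + \kappa\partial = \id$ and
  \[ hh = \kappa\,(\partial\kappa)(\kappa\partial)\,\kappa
        = \kappa\,(\id - \kappa\partial)(\kappa\partial)\,\kappa = 0.
  \]
  The estimate holds because a $(k+1)$-simplex has $k+2$~facets.
\end{proof}

\subsection{Subdivision}\label{subsec:subdiv}

Let $M$ be an oriented closed connected $n$-manifold with a toral
cover~$\U$ of height at most~$n$, and let $p\colon \ucov M \to M$ be the
universal covering, with deck transformation group~$\Gamma$.
For~$U \in \U$, each component of~$p^{-1}(U)$ is a universal covering
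of~$U$. Hence, it is contractible, and its stabiliser in~$\Gamma$ is a
finitely generated free abelian group.

A singular simplex~$\sigma$ in~$\ucov M$ is \emph{small} if $p\circ\sigma$
lies in a member of~$\U$. In this case, there is a smallest such
member~$U(\sigma)$, and we write~$W(\sigma)$ for the component
of~$p^{-1}(U(\sigma))$ that contains~$\sigma$. The \emph{faces}
of~$\sigma$ are its restrictions to the non-empty faces of the standard
simplex, including $\sigma$ itself. If $\tau$ is a face of~$\sigma$, then
$U(\tau) \subset U(\sigma)$ and $W(\tau)\subset W(\sigma)$; if
$U(\tau) = U(\sigma)$, then also~$W(\tau) = W(\sigma)$.

By iterated barycentric subdivision~\cite[Proposition~2.21]{hatcher}, $M$
has an integral fundamental cycle
\[ z = \sum_{i=1}^m a_i \cdot p \circ \sigma_i
\]
in which all~$\sigma_i$ are small. We fix such a cycle and such lifts.

\begin{defi}[coherent simplex]
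  Let $\Lambda \subset \Gamma$ be a subgroup. A \emph{$\Lambda$-system}
  assigns to each small simplex~$\sigma$ a square-zero
  contraction~$h_\sigma$ of~$W(\sigma)$ in such a way that
  $h_{\lambda\sigma} = \lambda h_\sigma \lambda^{-1}$ for
  all~$\lambda\in\Lambda$. A small simplex is \emph{coherent} for this
  system if $h_\tau = h_\rho$ holds for all of its faces~$\tau$,~$\rho$
  with~$W(\tau) = W(\rho)$.
\end{defi}

Clearly, coherence is invariant under~$\Lambda$.

\begin{prop}[subdivision estimate]\label{prop:subdiv}
  Let $\Lambda \subset \Gamma$ be a finite index subgroup with a
  $\Lambda$-system, and let $b_i$ be the number of cosets~$\Lambda\gamma$
  for which $\gamma\sigma_i$ is not coherent. Then
  \[ \isv{\Lambda\backslash\ucov M}
     \leq \bigl((n+1)!\bigr)^2 \cdot \sum_{i=1}^m |a_i| \cdot b_i.
  \]
\end{prop}
\begin{proof}
  On the subcomplex of~$C_*(\ucov M)$ generated by~$1$ and the small
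  simplices, we define a $\Lambda$-equivariant homomorphism~$H$
  to~$C_{*+1}(\ucov M)$ recursively by
  \[ H(1) := 0,
     \qquad
     H\sigma := h_\sigma(\sigma - H\partial\sigma) \in C_*\bigl(W(\sigma)\bigr).
  \]
  This makes sense because, inductively, $H\partial\sigma$ is a chain
  in~$W(\sigma)$. Let $\Phi := \id - \partial H - H\partial$. Then
  $\Phi(1) = 1$ and
  \[ \Phi\sigma
     = (\id - \partial h_\sigma)(\sigma - H\partial\sigma)
     = h_\sigma\partial(\sigma - H\partial\sigma)
     = h_\sigma \Phi(\partial\sigma).
  \]
  Iterating this identity, we obtain for each small $n$-simplex~$\sigma$
  that
  \[ \Phi\sigma = \sum \pm\, h_{\tau_n} \cdots h_{\tau_1} h_{\tau_0}(1),
  \]
  where the sum runs over the $(n+1)!$~full flags of
  faces~$\tau_0, \dots, \tau_n = \sigma$. Each summand has norm at
  most~$1 \cdot 2 \cdots (n+1)$, whence $|\Phi\sigma|_1 \leq ((n+1)!)^2$.

  As $\U$ has height at most~$n$, in each flag one of the inclusions
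  $U(\tau_0) \subset \dots \subset U(\tau_n)$ is an equality, and so
  $W(\tau_k) = W(\tau_{k+1})$ for some~$k$. If $\sigma$ is coherent, this
  gives~$h_{\tau_{k+1}} h_{\tau_k} = h_{\tau_k} h_{\tau_k} = 0$.
  Therefore, $\Phi\sigma = 0$ for all coherent $n$-simplices~$\sigma$.

  By equivariance, $H$ and $\Phi$ descend to~$\Lambda\backslash\ucov M$.
  The image~$\overline z$ of
  $\sum_i \sum_{\Lambda\gamma} a_i \cdot \gamma\sigma_i$
  in~$C_n(\Lambda\backslash \ucov M)$ is the full lift of~$z$ and thus a
  fundamental cycle. Hence, also
  $\Phi\overline z = \overline z - \partial H\overline z$ is a fundamental
  cycle, and its norm satisfies the claimed bound.
\end{proof}

\section{Simplicial volumes of graph manifolds}\label{sec:proofs}

It remains to find systems for which most simplices are coherent. We keep
the notation of Section~\ref{subsec:subdiv}.

\subsection{Proof of Theorem~\ref{thm:cover}}

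\begin{proof}[Proof of Theorem~\ref{thm:cover}]
  Let $\varepsilon > 0$.

  \emph{Boxes.} For each~$U \in \U$, we fix a component~$\ucov U$
  of~$p^{-1}(U)$, with stabiliser~$A_U \subset \Gamma$, and a square-zero
  contraction~$h_U$ of~$\ucov U$ (Lemma~\ref{lem:contraction}). Because
  $\Gamma$ acts freely on singular simplices, we can choose for each small
  simplex~$\sigma$ an element~$g_\sigma\in\Gamma$ that maps
  $\ucov{U(\sigma)}$ onto~$W(\sigma)$, in such a way that
  $g_{\gamma\sigma} = \gamma g_\sigma$ for all~$\gamma\in\Gamma$.

  We call two faces~$\tau$,~$\rho$ of the same~$\sigma_i$ \emph{linked} if
  $W(\tau) = W(\rho)$. In this case, $g_\tau^{-1} g_\rho \in A_U$, where
  $U = U(\tau) = U(\rho)$. There are only finitely many linked pairs, and
  a large box in~$\Z^k$ is almost invariant under finitely many given
  translations. Hence, there are boxes~$F_U \subset A_U$ such that the
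  finite sets~$F_\sigma := g_\sigma F_{U(\sigma)}$ satisfy
  \begin{equation}\label{eq:folner}
    |F_\tau \mathbin\triangle F_\rho| \leq \varepsilon\cdot|F_\tau|
    \qquad\text{for all linked~$\tau$,~$\rho$.}
  \end{equation}
  By construction, $F_{\gamma\sigma} = \gamma F_\sigma$, and each element
  of~$F_\sigma$ maps $\ucov{U(\sigma)}$ onto~$W(\sigma)$. Let $F$ be the
  union of the sets~$F_\tau$ over all faces~$\tau$
  of~$\sigma_1,\dots,\sigma_m$. This finite set does not depend on~$j$.

  \emph{Regular cosets.} Let $\Lambda := \Gamma_j$ and
  $d := [\Gamma:\Lambda]$. A coset~$\Lambda\gamma$ is \emph{regular} if
  $f \mapsto \Lambda\gamma f$ is injective on~$F$. Every other coset is
  fixed by one of the finitely many non-trivial elements of~$FF^{-1}$. By
  the Farber condition, for all large~$j$ at most $\varepsilon d$~cosets
  are not regular. We consider such a~$j$.

  \emph{A random system.} We choose a total order on the finite
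  set~$\Lambda\backslash\Gamma$ uniformly at random. For a small
  simplex~$\sigma$, let $f_\sigma$ be the element of~$F_\sigma$ whose
  coset is least; ties are broken by a fixed ordering of~$F_{U(\sigma)}$,
  transported by~$g_\sigma$. Then $f_{\lambda\sigma} = \lambda f_\sigma$
  for all~$\lambda \in \Lambda$, and so
  \[ h_\sigma := f_\sigma\, h_{U(\sigma)}\, f_\sigma^{-1}
  \]
  defines a $\Lambda$-system.

  Let $\Lambda\gamma$ be regular and let $\tau$,~$\rho$ be linked. The
  elements of~$\gamma(F_\tau\cup F_\rho)$ lie in different cosets, so each
  of them is equally likely to have the least coset. If the element with
  the least coset lies in~$\gamma(F_\tau\cap F_\rho)$, then it is both
  $f_{\gamma\tau}$ and~$f_{\gamma\rho}$, and thus
  $h_{\gamma\tau} = h_{\gamma\rho}$. By~\eqref{eq:folner}, this fails with
  probability at most~$\varepsilon$. An $n$-simplex has fewer
  than~$4^{n+1}$ pairs of faces, and so $\gamma\sigma_i$ fails to be
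  coherent with probability at most~$4^{n+1}\varepsilon$.

  Taking the cosets that are not regular into account, we see that each of
  the numbers~$b_i$ in Proposition~\ref{prop:subdiv} has expected value at
  most~$(4^{n+1}+1)\cdot\varepsilon d$. Averaging that proposition over
  all orders yields
  \[ \frac{\isv{M_j}}{[\Gamma:\Gamma_j]}
     \leq \bigl((n+1)!\bigr)^2 \cdot (4^{n+1}+1)
          \cdot \sum_{i=1}^m |a_i| \cdot \varepsilon
  \]
  for all large~$j$. As $z$ was fixed before~$\varepsilon$, the theorem
  follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Proposition~\ref{prop:toral} and Theorem~\ref{thm:cover} give the limit
  for all Farber sequences. A descending chain of finite index normal
  subgroups with trivial intersection is a Farber sequence, because an
  element outside of a normal subgroup fixes none of its cosets. Since
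  $\Gamma$ is countable and residually finite, such a chain exists, and we
  obtain
  \[ 0 \leq \sv M \leq \stisv M
       \leq \lim_{j\to\infty} \frac{\isv{M_j}}{[\Gamma:\Gamma_j]} = 0.
     \qedhere
  \]
\end{proof}

\section{Chains of non-normal subgroups}\label{sec:counter}

Bergeron and Gaboriau~\cite{bergerongaboriau} showed that the normalised
Betti numbers of a tower of non-regular coverings need not converge to the
$L^2$-Betti numbers of the limit covering. The same phenomenon occurs for
graph manifolds.

\begin{prop}[trivial intersection is not enough]\label{prop:counter}
  There is an oriented closed connected graph manifold~$M$ of
  dimension~$3$ with residually finite fundamental group~$\Gamma$ and a
  descending chain~$(\Gamma_j)_{j\geq 1}$ of finite index subgroups with
  trivial intersection such that
  $\isv{M_j} \geq [\Gamma:\Gamma_j]/2$ for all~$j$.
\end{prop}
\begin{proof}
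  Let $\Sigma$ be an oriented compact surface of genus~$1$ with two
  boundary circles and let $P := \Sigma\times S^1$. We form~$M$ by glueing
  the two boundary tori of~$P$ via an orientation-reversing homeomorphism
  that interchanges the circle factors. Let $T \subset M$ be the resulting
  torus. The group~$\Gamma$ is an HNN-extension
  of~$G := \pi_1(P) = \pi_1(\Sigma)\times\langle f\rangle$ along
  $A := \pi_1(T) = \langle c\rangle\times\langle f\rangle$, where $c$ is a
  boundary class of~$\Sigma$, and the stable letter~$t$
  satisfies~$tft^{-1}\in\pi_1(\Sigma)$. The manifold~$M$ is Haken, and
  fundamental groups of Haken manifolds are residually
  finite~\cite{hempel}. A \emph{block} of a covering of~$M$ is a
  one-sheeted component of the preimage of~$M\setminus T$.

  \emph{Step~1: For each~$g\in\Gamma\setminus\{1\}$ there is a connected
  finite covering~$Y \to M$ in which $T$ has a one-sheeted lift and $g$
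  has a non-closed lift.}
  Suppose that the normal closure~$L$ of~$g$ centralises~$A$. Then $L$
  also centralises the non-abelian subgroup~$Q$ of the free
  group~$\pi_1(\Sigma)$ that is generated by the
  $\pi_1(\Sigma)$-conjugates of~$c$. In the Bass--Serre tree, the edge
  stabilisers are abelian, and so $Q$ fixes only the vertex with
  stabiliser~$G$. Hence, $L$ fixes this vertex and lies in the centraliser
  of~$Q$ in~$G$, which is~$\langle f\rangle$. But then
  $L = tLt^{-1} \subset \langle f\rangle\cap\pi_1(\Sigma) = \{1\}$, a
  contradiction.

  Thus, some conjugate~$g'$ of~$g$ does not commute with some~$a \in A$.
  In a finite quotient of~$\Gamma$ in which $[g',a]$ survives, the image
  of~$g'$ lies outside of the abelian image of~$A$. The preimage of the
  latter subgroup defines~$Y$.

  \emph{Step~2: Adding blocks.}
  Let $Y'$ be obtained by cutting~$Y$ along a one-sheeted lift~$T'$
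  of~$T$. Then $Y'$ is connected: some loop in~$M$ crosses~$T$ exactly
  once, and its preimage crosses~$T'$ exactly once. We represent~$g$ by a
  loop, based outside of~$T$, that meets~$T$ transversely in $r$~points.
  For~$\ell \geq 1$, we arrange $2r+1$~copies of~$Y'$ followed by
  $\ell$~copies of~$P$ in a cycle and glue adjacent boundary tori through
  their identifications with~$T$. The result is a connected covering
  of~$M$ of degree~$(2r+1)\cdot\deg Y + \ell$ with at least $\ell$~blocks.

  In this covering, $g$ still has a non-closed lift. Indeed, a non-closed
  lift in~$Y$ can be lifted to the union of the copies of~$Y'$: if we
  start in the middle copy, then $r$~crossings do not suffice to leave
  this union.

  \emph{Step~3: The chain.}
  Let $g_1,g_2,\dots$ be the non-trivial elements of~$\Gamma$. By Step~2,
  there are connected coverings~$Z_i \to M$ of pairwise different prime
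  degrees~$d_i$ such that $Z_i$ has at least $(1-2^{-i-1})\cdot d_i$~blocks
  and such that, for a suitable basepoint, $g_i \notin \pi_1(Z_i)$. The
  subgroups~$\Gamma_j := \pi_1(Z_1)\cap\dots\cap\pi_1(Z_j)$ form a
  descending chain with trivial intersection. The degrees being coprime,
  we have~$[\Gamma:\Gamma_j] = d_1\cdots d_j$, and $M_j$ is the whole
  fibre product of~$Z_1,\dots,Z_j$ over~$M$. Therefore, the number of
  blocks of~$M_j$ is at least
  \[ \prod_{i=1}^j (1-2^{-i-1})\cdot d_i \geq \frac12\cdot[\Gamma:\Gamma_j].
  \]
  As $\Sigma$ has genus~$1$, each block contains an embedded torus and a
  loop with intersection number~$\pm 1$. Different blocks are disjoint,
  and so these loops are linearly independent in~$H_1(M_j;\Q)$. The claim
  now follows from~\eqref{eq:betti}.
\end{proof}

\end{document}
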